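# Identity Types and Simple Homotopy Theory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Awodey and Warren [AW] interpreted identity types as path objects, and expected this connection to be useful both in logic and in homotopy theory. The connection has since been made exact: type theory with dependent sums and identity types is the internal language of finitely complete ∞-categories [KS, NU]. In this paper we show that the same syntax carries a finer geometry, namely Whitehead's *simple* homotopy theory, and that this geometry governs the equational theory of types.

Equivalences of types are commonly proved by calculation: one rearranges dependent sums and contracts singletons. Is this method complete, or can finitely many further identities make it so? This is Tarski's high school algebra problem for identity types. We prove three results.

1. For types built from $1$, $\Sigma$, $\mathrm{Id}$ and a base type, the method yields exactly the simple homotopy equivalences. Its failure in a given context is measured by a group, which is the Whitehead group of the corresponding finite complex (Theorems 4.3 and 4.4).
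2. No finite set of identities between types built from $1$, $\Sigma$ and $\mathrm{Id}$ is complete (Theorem 3.5).
3. With natural numbers and extensional function types, four identities yield every equivalence, whatever other type formers are present. Given function extensionality, univalence is equivalent to these four identities (Theorem 2.3 and Corollary 2.4).

For simple types, isomorphism has a finite basis for products and exponentials [Sol], and has none once sums are added [FDB]. Altenkirch [Alt] discusses a conjecturally complete list for dependent types over finite sets. The closest work to (3) is that of Orton and Pitts [OP]. They reduce univalence to two identities and a conditional axiom, which says that every contractible type equals $1$. We remove the conditional axiom by an Eilenberg swindle, and (1) and (2) identify the obstruction to removing it without one.

Results (2) and (3) are proved directly. Result (1) also uses the internal language theorem, which is recalled in Section 4.1.

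## 2. Type Theory

### 2.1. Conventions

Let $\mathbb T$ be intensional Martin-Löf type theory with $1$, $\Sigma$ and $\mathrm{Id}$, all stable under substitution, and with the η-rules for $1$ and $\Sigma$. The eliminator $J$ may be taken in its based form or with a context of parameters. Each form is definable from the other, together with its computation rule. Let $\mathbb T[X]$ be the extension by one closed type $X$. The present section applies to any extension of $\mathbb T$.

A *map* $f:A\to B$ over a context $\Gamma$ is a term $\Gamma,x:A\vdash f(x):B$. A *homotopy* is a term of $\mathrm{Id}(f(x),g(x))$ in the same context. An *equivalence* is a map with a homotopy inverse, and $A$ is *contractible* if $A\to1$ is an equivalence. None of these notions requires dependent products.

### 2.2. Derivable equivalences

The *elementary laws* are the following evident equivalences:

$$
\begin{aligned}
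&\text{(U)} && \Sigma_{x:A}1\to A,\\
&\text{(F)} && \Sigma_{x:A}\Sigma_{y:B}C(x,y)\to\Sigma_{y:B}\Sigma_{x:A}C(x,y),\\
&\text{(A)} && \Sigma_{z:\Sigma_{x:A}B(x)}C(z)\to\Sigma_{x:A}\Sigma_{y:B(x)}C(x,y),\\
&\text{(S)} && \Sigma_{y:A}\mathrm{Id}(a,y)\to1 .
\end{aligned}
$$

The *derivable* maps form the least class that contains the identities and all instances of these laws, and satisfies the following rules.

- **(R1)** It is closed under composition, homotopy and homotopy inverses.
- **(R2)** It is closed under substitution.
- **(R3)** If $e:A\to A'$ is derivable over $\Gamma$, and $f_x:B(x)\to B'(e(x))$ is derivable over $\Gamma,x:A$, then the induced map $\Sigma_AB\to\Sigma_{A'}B'$ is derivable.
- **(R4)** Transport $p_*:B(a)\to B(b)$ along any $p:\mathrm{Id}(a,b)$ is derivable.

We write $A\approx B$ if some map $A\to B$ is derivable. No restriction is placed on the terms and homotopies that are used, so all of path algebra is available.

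**Lemma 2.1.**

(a) The symmetry $A\times B\to B\times A$ is derivable.

(b) The map $P(a,\mathrm{refl})\to\Sigma_y\Sigma_{p:\mathrm{Id}(a,y)}P(y,p)$ is derivable.

(c) Inversion $\mathrm{Id}(a,b)\to\mathrm{Id}(b,a)$ is derivable.

(d) A map $f:A\to B$ is derivable if and only if $\Sigma_{x}\mathrm{Id}(f(x),b)\approx1$ over $\Gamma,b:B$.

(e) If $\Sigma_yP(y)\approx1$ and $c:P(a)$, then $p\mapsto p_*c$ is a derivable map $\mathrm{Id}(a,y)\to P(y)$.

*Proof.* (a) Apply (F) with $C=1$, and (U).

(b) Put $P_0=P(a,\mathrm{refl})$. Transport in the singleton gives $P(y,p)\approx P_0$. Then (a), (F), (S) and (U) give
$$\Sigma_y\Sigma_pP_0\approx\Sigma_{c:P_0}\Sigma_y\mathrm{Id}(a,y)\approx P_0 .$$
The composite sends $(a,\mathrm{refl},c)$ to $c$.

(c) By (a) and (b), the type $\Sigma_z\,\mathrm{Id}(a,z)\times\mathrm{Id}(b,z)$ is derivably equivalent both to $\mathrm{Id}(a,b)$ and to $\mathrm{Id}(b,a)$. Path induction identifies the resulting map with inversion. Hence (S) and (b) also hold with paths reversed.

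(d) If $f$ is derivable, then (R3) gives $\Sigma_x\mathrm{Id}(f(x),b)\approx\Sigma_y\mathrm{Id}(y,b)\approx1$. Conversely, as in [OP], the composite
$$A\approx\Sigma_x\Sigma_b\,\mathrm{Id}(f(x),b)\approx\Sigma_b\Sigma_x\,\mathrm{Id}(f(x),b)\approx\Sigma_b1\approx B$$
is homotopic to $f$. This direction uses no laws other than (U), (F) and (S).

(e) Use
$$\mathrm{Id}(a,y)\approx\Sigma_{w:\Sigma P}\,\mathrm{Id}(\mathrm{pr}_1w,y)\approx\Sigma_z\Sigma_{q:\mathrm{Id}(z,y)}P(z)\approx P(y).$$
The first step is (R3) along the derivable map $(a,c):1\to\Sigma P$. ∎

In particular, (e) shows that a derivable map $e$ induces derivable maps $\mathrm{Id}(a,b)\to\mathrm{Id}(e(a),e(b))$. It also shows that $\mathrm{Id}_1(a,b)\approx1$ and that

$$\mathrm{Id}_{\Sigma_AB}\bigl((a,b),(x,y)\bigr)\approx\Sigma_{p:\mathrm{Id}(a,x)}\,\mathrm{Id}(p_*b,y).\tag{1}$$

### 2.3. The Whitehead group of a context

Let $\mathrm{Wh}(\Gamma)$ be the set of contractible types over $\Gamma$, modulo $\approx$. The name follows the geometric definition of the Whitehead group of a complex [Coh, §6].

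**Proposition 2.2.** Under $\times$, the set $\mathrm{Wh}(\Gamma)$ is an abelian group.

*Proof.* Only inverses are in question. Let $A$ be contractible with centre $a$. Over $x:A$, transport along the contraction gives $\mathrm{Id}(a,a)\approx\mathrm{Id}(a,x)$. Hence
$$A\times\mathrm{Id}(a,a)\approx\Sigma_x\,\mathrm{Id}(a,x)\approx1 .\qquad∎$$

By Lemma 2.1(d), an equivalence $f:A\to B$ is derivable precisely when its fibre vanishes in $\mathrm{Wh}(\Gamma.B)$.

### 2.4. Countable products

Suppose now that the theory has natural numbers and dependent products with function extensionality. Then there is a further law,

$$\text{(H)}\qquad A^{\mathbb N}\to A\times A^{\mathbb N},\qquad s\mapsto(s(0),\,s\circ\mathrm{succ}).$$

**Theorem 2.3.** In any such theory, every equivalence is derivable from (U), (F), (S) and (H).

*Proof.* By Lemma 2.1(d), it suffices to show that $A\approx1$ for contractible $A$. The type $W=A^{\mathbb N}$ is contractible. The proof of Proposition 2.2 and Lemma 2.1(a) therefore give a type $V$ with $V\times W\approx1$, without using (A). Now
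$$1\approx V\times W\approx V\times(A\times W)\approx A\times(V\times W)\approx A\times1\approx A,$$
where the second step is (H) and the third is (F). ∎

**Corollary 2.4.** Assume function extensionality, and let $\mathcal U$ be a universe closed under $1$, $\Sigma$, $\mathrm{Id}$ and $(-)^{\mathbb N}$. Then $\mathcal U$ is univalent if and only if the two sides of each of (U), (F), (S), (H) are joined by a path in $\mathcal U$, for all values of the parameters, and transport along the first two paths is the indicated map.

*Proof.* Necessity is clear. For sufficiency, read $\approx$ in the last calculation as the identity type of $\mathcal U$. Rule (R3) is used there only with $e$ the identity, and in that case it holds by function extensionality. Rule (R4) is the action of a family on paths. We conclude internally that every contractible type in $\mathcal U$ is equal to $1$.

The theorem of [OP] states that, given function extensionality, this property together with (U), (F) and their transport equations implies univalence. ∎

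## 3. Homotopy Theoretic Models

To detect equivalences that are not derivable, we interpret types as chain complexes with chosen bases, lying over the groupoid model of Hofmann and Streicher [HS]. The construction is a strict and based variant of the familiar model in parametrized spectra.

### 3.1. Torsion

Fix a group $G$, and put $R=\mathbb Z[G]$ and $\mathrm{Wh}(G)=K_1(R)/\pm G$. A *based complex* is a complex of free right $R$-modules with a finite homogeneous basis. A contractible based complex, with differential $d$ and contraction $s$, has a *torsion* in $\mathrm{Wh}(G)$. This is the class of the isomorphism $d+s$ from the odd part to the even part. The torsion $\tau(f)$ of a chain homotopy equivalence is the torsion of its mapping cone.

We use the following standard properties [Coh].

- Torsion is homotopy invariant and additive under composition.
- It is additive over the diagonal blocks of a block triangular map of block triangular complexes, when those blocks are equivalences.
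- It vanishes on isomorphisms that permute bases and multiply basis elements by elements of $\pm G$.

For abelian $G$, the determinant is a homomorphism $\mathrm{Wh}(G)\to R^\times/\pm G$.

### 3.2. The interpretation

A *$G$-complex* over a groupoid $\mathcal A$ consists of the following data.

- A finite list of *cells*, each with a degree and a functor $\chi_i$ from $\mathcal A$ to the one-object groupoid $G$. An arrow $p$ acts on the free module on the cells by the *monodromy* $\chi(p)=\mathrm{diag}(\chi_i(p))$.
- At each object, a differential of degree $-1$ that sends each cell to a combination of later cells. These differentials are natural, meaning that they commute with monodromy.

We now define the model. Its groupoid components, marked by a subscript $0$, are always those of [HS].

A **context** is a groupoid $\Gamma_0$ with a $G$-complex $(V,d)$. A **substitution** $\Delta\to\Gamma$ is a functor $\sigma_0$ with a natural chain map $\sigma':V_\Delta\to\sigma_0^*V_\Gamma$.

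A **type** over $\Gamma$ consists of a family of groupoids $A_0$, a $G$-complex $(E,\partial)$ over its total groupoid, and a natural map $\theta:V\to E$ of degree $-1$ with $\theta d+\partial\theta=0$. The extended context has the complex $V\oplus E$, with differential $(v,x)\mapsto(dv,\theta v+\partial x)$.

A **term** is a section $a_0$ together with a natural map $a':V\to a_0^*E$ of degree $0$, called its *linear part*, such that
$$a'd-\partial a'=\theta .$$

Substitution pulls back the cells and precomposes $\theta$ and $a'$ with $\sigma'$. It is strictly functorial.

**Proposition 3.1.** These data form a model of $\mathbb T[X]$.

*Proof.* The type $X$ is the groupoid $G$, with one cell of degree $0$ whose functor is the identity. The type $1$ has no cells. The type $\Sigma_AB$ has the cells of $A$ followed by those of $B$, with the differential and $\theta$ read off from $\Gamma.A.B$. Its terms are exactly the pairs of terms.

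The groupoid of $\mathrm{Id}_A(a,b)$ at $\gamma$ is the discrete groupoid of arrows $p:a_0(\gamma)\to b_0(\gamma)$. Its cells are those of $E$ at $b_0(\gamma)$, with degrees lowered by one. We set
$$\partial_{\mathrm{Id}}=-\partial,\qquad\theta_{\mathrm{Id}}=b'-\chi(p)a'.$$
These maps are natural, and
$$\theta_{\mathrm{Id}}d+\partial_{\mathrm{Id}}\theta_{\mathrm{Id}}=\theta(b_0)-\chi(p)\theta(a_0)=0 .$$
Reflexivity has linear part $0$.

For the based eliminator, consider the context $\Gamma,y:A,z:\mathrm{Id}(a,y)$. At a reflexivity point $(\gamma,a_0(\gamma),1)$, its differential is
$$D(v,y,z)=(dv,\ \theta v+\partial y,\ y-a'v-\partial z).$$
The reflexivity substitution has linear part $r(v)=(v,a'v,0)$. Put $\rho(v,y,z)=v$ and $h(v,y,z)=(0,z,0)$. Then
$$\rho r=1,\qquad hr=0,\qquad Dh+hD=1-r\rho .$$

Let a motive have structure maps $\partial_F$ and $\theta_F$, and let the premiss have linear part $c'$, so that $c'd-\partial_Fc'=\theta_Fr$. At reflexivity points, define
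$$J'=c'\rho+\theta_Fh .$$
Since $\theta_FD=-\partial_F\theta_F$, we obtain
$$J'D-\partial_FJ'=\theta_Fr\rho+\theta_F(hD+Dh)=\theta_F,\qquad J'r=c'.$$
These are the elimination and computation rules.

Every point $(\gamma,b,p)$ receives a canonical arrow $\kappa$ from a reflexivity point. The arrow $\kappa$ is natural in the point, and it is an identity at reflexivity points. In [HS], $J_0$ is defined by the chosen lift $\tilde\kappa$ of $\kappa$. We correspondingly define the linear part at $(\gamma,b,p)$ to be $\chi(\tilde\kappa)\,J'\,\chi(\kappa)^{-1}$. It is natural because $\kappa$, $\tilde\kappa$, $\rho$ and $h$ are.

All these formulas commute with substitution in $\Gamma$. ∎

### 3.3. The torsion of an equivalence

Let $f:A\to B$ be a map over $\Gamma$. Restrict its linear part $V\oplus E_A\to E_B$ to the second summand. This gives a chain map $f_E:E_A\to E_B$ at each point of $(\Gamma.A)_0$. The construction is natural in the point, and it commutes with composition and substitution.

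For a homotopy $H$ from $f$ to $g$, the equation defining a term restricts to
$$g_E-\chi(H_0)f_E=\partial H_E+H_E\partial .$$
Thus, if $f$ is an equivalence, then $f_E$ is a chain homotopy equivalence. Its left and right homotopy inverses, and the corresponding chain homotopies, come from the given inverse and homotopies of $f$ by multiplying with monodromy matrices.

We may therefore put $\tau(f)=\tau(f_E)$ at each point. This value is constant on isomorphism classes of points.

**Proposition 3.2.** Let $Q$ be a quotient of $\mathrm{Wh}(G)$. The equivalences whose torsion vanishes in $Q$ at every point include the elementary laws and satisfy (R1)–(R4).

*Proof.* The laws (U), (F) and (A) permute bases. The complex of a singleton is a shifted cone of an identity map, so (S) has torsion zero. Rules (R1) and (R2) follow from the preceding remarks. The map in (R3) is block triangular, with diagonal blocks $e_E$ and $f_E$.

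For (R4), it suffices to consider the generic path. Every point is then isomorphic to a reflexivity point, where transport is the identity. ∎

Consequently each point $\gamma$ of $\Gamma_0$ defines a homomorphism $\tau_\gamma:\mathrm{Wh}(\Gamma)\to\mathrm{Wh}(G)$, sending a contractible type to the torsion of its complex.

### 3.4. Types with prescribed torsion

Let $\Gamma\vdash x:X$. Let $\pi$ be the group of terms of $\mathrm{Id}(x,x)$ modulo propositional equality, with its multiplication ordered so that transport is a left action. Put $\Omega^2=\mathrm{Id}(\mathrm{refl}_x,\mathrm{refl}_x)$.

In any extension of $\Gamma$, the terms of $\Omega^2$ modulo propositional equality form an abelian group, by the Eckmann–Hilton argument. Transport makes this group a $\mathbb Z[\pi]$-module, compatibly with substitution. A matrix $M\in GL_n(\mathbb Z[\pi])$ therefore defines an equivalence from $(\Omega^2)^n$ to itself. Its fibre

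$$C_M=\Sigma_{\alpha:(\Omega^2)^n}\ \mathrm{Id}\Bigl(\sum_jM_{1j}\alpha_j,0\Bigr)\times\dots\times\mathrm{Id}\Bigl(\sum_jM_{nj}\alpha_j,0\Bigr)$$

is contractible. A point $\gamma$ of $\Gamma_0$ induces a homomorphism $\pi\to G$, and we write $\gamma M$ for the image of $M$.

**Lemma 3.3.** $\tau_\gamma(C_M)=\pm[\gamma M]$.

*Proof.* The type $\Omega^2$ has one cell and a one-point groupoid. Homotopic maps between its powers therefore have the same $f_E$. Substituting $\mathrm{refl}$ for either argument shows that addition gives the matrix $(1\ \ 1)$, and it follows that negation gives $-1$. By naturality and the computation rule, transport along a loop gives the image of that loop in $G$. So the complex of $C_M$ is $R^n\to R^n$, with differential $-\gamma M$. ∎

For example, let $p\ge5$ be prime, and consider the context
$$\Gamma_p=\bigl(x:X,\ g:\mathrm{Id}(x,x),\ w:\mathrm{Id}(g^p,\mathrm{refl})\bigr).$$
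Write $\mathbb Z[\mathbb Z/p]=\mathbb Z[t]/(t^p-1)$. The element $u=1-t+t^2$ is a unit of this ring. To see this, choose $k>0$ with $3k\equiv1\pmod{2p}$. Then
$$u\sum_{i<k}(-t)^{3i}=\sum_{i<3k}(-t)^i=1,$$
because any $2p$ consecutive powers of $-t$ sum to zero. Hence the type

$$C=\Sigma_{\alpha:\Omega^2}\ \mathrm{Id}\bigl(\alpha-g\alpha+g^2\alpha,\ 0\bigr)\tag{2}$$

is contractible over $\Gamma_p$. Take $G=\mathbb Z/p$ and a point at which $g=t$. There the torsion of $C$ has determinant $u^{\pm1}\notin\pm G$, so $C\not\approx1$.

### 3.5. No finite set of laws is complete

A *signature* is a finite list of symbols $S_1,\dots,S_m$ for families of types, each over a context formed from the earlier symbols. A *law* is an equivalence, in any context, that is provable in $\mathbb T$ over some signature. An *instance* of a law over a context $\Gamma$ of $\mathbb T[X]$ replaces the symbols by families of types over $\Gamma$.

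The elementary laws are laws in this sense. Symbols for families of *terms* are excluded, since they would allow the conditional rule that every contractible type is $1$.

Write $\|u\|$ for the sum of the absolute values of the coefficients of $u\in\mathbb Z[G]$. The next lemma is an instance of the rectification principle of additive number theory [BLR].

**Lemma 3.4.** Let $G=\mathbb Z/p$, where $p>16^N$ is prime. If $uv=1$ and $\|u\|,\|v\|\le N$, then $u\in\pm G$.

*Proof.* Let $a_1,\dots,a_m$ be the exponents occurring in $u$ and $v$, so that $m\le2N$. Divide $(\mathbb R/\mathbb Z)^m$ into $4^m$ half-open cubes of side $1/4$. Two of the $p$ points $(\lambda a_i/p)_i$ lie in the same cube. Taking their difference gives $\lambda\not\equiv0$ such that every $\lambda a_i$ has a representative of absolute value less than $p/4$.

Apply the automorphism $t\mapsto t^\lambda$, and lift $u$ and $v$ to Laurent polynomials using these representatives. The exponents of their product lie in $(-p/2,p/2)$, so they are distinct modulo $p$. The product is therefore $1$ in $\mathbb Z[t,t^{-1}]$, and the units of this ring are the elements $\pm t^k$. ∎

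**Theorem 3.5.** Adjoin any finite set of laws to the elementary ones. For all sufficiently large primes $p$, the equivalence $C\to1$ over $\Gamma_p$, with $C$ as in (2), is still not derivable.

*Proof.* Fix a law $f:A\to B$, together with derivations of $f$, of its inverse and of the two homotopies. We show that for large $p$, every instance of $f$ has torsion of trivial determinant in the model with $G=\mathbb Z/p$. Proposition 3.2 then finishes the proof.

*Colours.* Fix an instance over $\Gamma$. Give the cells of $\Gamma$ the colour $0$, and give the $i$-th cell of the type replacing $S_j$ the colour $(j,i)$. Order the colours lexicographically, with $0$ least. Every cell of every type in the derivations is a copy of one of these cells, and inherits its colour.

Call a matrix between such modules *$N$-bounded* if both of the following hold:

- it sends each cell to a combination of cells of the same or greater colour;
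- for each nonzero colour, the diagonal block of that colour has at most $N$ rows and columns, and its entries have norm at most $N$.

*A uniform bound.* We claim that there is an $N$, depending only on the derivations, such that all the matrices $d,\partial,\theta,\sigma',a'$ that interpret them are $N$-bounded. The same $N$ serves for all groups, all instances and all points.

The proof is by induction on derivations. The number of cells of a given nonzero colour in a type or context is at most the number of occurrences of the corresponding symbol. For the symbol $S_j$ itself, the diagonal blocks of $\partial$ vanish, since $\partial$ sends each cell to later cells. Those of $\theta$ also vanish, since its source involves only $\Gamma$ and earlier symbols.

Every rule in Section 3.2 forms its matrices from previous ones, identity matrices and monodromy matrices. It uses a fixed finite number of sums, products, changes of sign and block operations. These operations preserve triangularity and act separately on the diagonal blocks. So each rule increases the bound in a way independent of the instance. This proves the claim.

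*Determinants.* At any point, $f_E$ is triangular with respect to colours. So are its homotopy inverses and the chain homotopies of Section 3.3. Each diagonal block $f_c$ is therefore a chain homotopy equivalence with uniformly bounded data, and
$$\tau(f)=\sum_c\tau(f_c).$$
The usual contraction $s$ of the cone of $f_c$ is given by a fixed polynomial formula in these data, so it too is uniformly bounded.

Let $u$ and $v$ be the determinants of $d+s$ from odd to even degrees and from even to odd degrees. Their norms are at most some $N'$ depending only on the law. Since $(d+s)^2=1+s^2$ is unipotent, $uv=1$. If $p>16^{N'}$, then Lemma 3.4 gives $u\in\pm G$. This holds for every colour, however many colours the instance has. ∎

## 4. Simple Homotopy Types

We now show that torsion is the only obstruction to derivability in $\mathbb T[X]$.

### 4.1. Contexts as finite spaces

Let $\mathbf M$ be a contextual category with $1$, $\Sigma$ and $\mathrm{Id}$. Write $L\mathbf M$ for the ∞-category obtained by inverting its equivalences. We use three known results.

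**(I)** $L\mathbf M$ has finite limits. Substitution into types computes pullbacks, and identity types represent diagonals. Terms of a type, modulo propositional equality, are the homotopy classes of sections of its projection. See [AKL], [KL] and [Cis, Chapter 7].

**(II)** These contextual categories form a left semi-model category, in which all objects are fibrant and the model freely generated by one type is cofibrant. Two morphisms from a cofibrant model into $\mathbf M$ are homotopic if they lift jointly to the model of equivalences in $\mathbf M$ [KL].

**(III)** The functor $L$ induces an equivalence from the resulting ∞-category of models to the ∞-category of small finitely complete ∞-categories. This was proved in [NU], after a variant in [KS].

Let $\mathbf C$ be the syntactic model of $\mathbb T[X]$. The following consequence has an earlier analogue for cylinder categories in [Hen].

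**Proposition 4.1.** There is an equivalence $\Gamma\mapsto|\Gamma|$ from $(L\mathbf C)^{\mathrm{op}}$ to the ∞-category of finite spaces, which sends $X$ to a point.

*Proof.* By (II) and (III), equivalence classes of left exact functors $L\mathbf C\to L\mathbf M$ correspond to homotopy classes of morphisms $\mathbf C\to\mathbf M$. Evaluation at $X$ identifies these with equivalence classes of closed types, and hence with equivalence classes of objects of $L\mathbf M$.

The opposite of the ∞-category of finite spaces has the same property, by evaluation at the point [Lur, 5.3.6.2]. Apply the Yoneda lemma in the homotopy category of finitely complete ∞-categories. ∎

### 4.2. Types as cell complexes

Define closed types $S_n$ and families $D_n$ over them by
$$S_0=1,\qquad D_0=X,$$
$$S_{n+1}=\Sigma_{s:S_n}D_n(s)\times D_n(s),\qquad D_{n+1}(s,u,v)=\mathrm{Id}(u,v).$$

Each $\Sigma_sD_n(s)$ is equivalent to $X$. By induction, $|S_n|\to|\Sigma_sD_n(s)|$ is the inclusion of the boundary of an $n$-disc, and the variables $u,v$ correspond to the two hemispheres. Thus $|\Gamma.D_n(s)|$ is obtained from $|\Gamma|$ by attaching an $n$-cell along $|s|$.

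Fix a context $\Gamma$, a finite CW complex $K$ and an equivalence $K\simeq|\Gamma|$. A *presentation* of a finite CW pair $(Y,K)$ is a type $A$ over $\Gamma$ with an equivalence $|\Gamma.A|\simeq Y$ under $K$. Two presentations *agree* if the resulting comparison of their types is derivable.

**Lemma 4.2.** Each finite CW pair $(Y,K)$ has a canonical presentation, unique up to agreement, with the following properties.

(a) An elementary expansion relative to $K$ corresponds to a derivable map.

(b) The union $Y\cup_KY'$ is presented by the product of the types presenting $Y$ and $Y'$.

(c) Every type over $\Gamma$ occurs as a canonical presentation of some pair.

*Proof.* Start with the type $1$, and attach the cells of $Y-K$ one at a time. Suppose that $A$ presents the complex built so far. By (I) and Proposition 4.1, the next attaching map is represented by a term $s:S_n$ over $\Gamma.A$. A choice of $s$, and of a homotopy from $|s|$ to the attaching map, makes $\Sigma_AD_n(s)$ a presentation of the enlarged complex.

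We check that the choices do not matter.

- *The term and the homotopy.* Two choices differ by a path from $s$ to $s'$, which is represented by a term of $\mathrm{Id}(s,s')$. The comparison map $D_n(s)\to D_n(s')$ is transport along this term. Indeed, for the generic path, both maps restrict to the identity at reflexivity. So (R3) and (R4) apply.
- *The preceding presentation.* Replacing it by one that agrees with it is covered by (R3).
- *The order of the cells.* Any two admissible orders differ by transpositions of adjacent cells that are both attached to the preceding subcomplex. These are covered by (A) and Lemma 2.1(a).
- *The characteristic maps.* Two characteristic maps of a cell are homotopic as maps of pairs, possibly after a reflection. The reflection is represented by inversion $\mathrm{Id}(u,v)\to\mathrm{Id}(v,u)$, which is derivable by Lemma 2.1(c).

An elementary expansion attaches an $n$-cell and an $(n+1)$-cell. One hemisphere of the boundary of the latter is the new $n$-cell, and the other maps into the old complex. The type adjoined is therefore $\Sigma_{v:D_n(s)}\mathrm{Id}(u,v)$, for terms $s,u$ of the old context. Now (S) gives (a). Part (b) follows by attaching the cells of $Y$ first.

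For (c), call a type *cellular* if it is a finite iterated sum of types $D_n(s)$, the empty sum being $1$. Every type is derivably equivalent to a cellular one, by induction on its formation. For sums, use (R3) and (A). For identity types, first replace the underlying type by a cellular one, using Lemma 2.1(e). Then apply (1) repeatedly.

Finally, successive cellular approximation of the attaching maps $|s|$ exhibits a cellular type as a canonical presentation of a CW pair. ∎

### 4.3. The classification

We recall Whitehead's theorem in the form given in [Coh]. Consider the finite pairs $(Y,K)$ for which the inclusion is a homotopy equivalence, modulo elementary expansions and collapses relative to $K$. Under union over $K$ they form a group $\mathrm{Wh}(K)$, and torsion gives an isomorphism
$$\mathrm{Wh}(K)\cong\bigoplus_j\mathrm{Wh}(\pi_1K_j),$$
where the $K_j$ are the components of $K$.

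The class of an invertible matrix $M$ over $\mathbb Z[\pi_1K_j]$ is realized, up to sign, as follows. Wedge $n$ two-spheres onto $K_j$, and attach $n$ three-cells along the rows of $M$.

**Theorem 4.3.** For every context $\Gamma$ of $\mathbb T[X]$,
$$\mathrm{Wh}(\Gamma)\ \cong\ \bigoplus_j\mathrm{Wh}(\pi_1K_j),$$
where the $K_j$ are the components of $|\Gamma|$.

*Proof.* The inclusion $K\subset Y$ is a homotopy equivalence precisely when the type presenting $(Y,K)$ is contractible. Lemma 4.2 therefore gives a surjective homomorphism $\Phi:\mathrm{Wh}(K)\to\mathrm{Wh}(\Gamma)$.

Choose terms $x_j:X$ representing base points of the components. By Proposition 4.1, the classes of loops at $x_j$ form the group $\pi_1K_j$. Likewise, the classes of terms of $\Omega^2$ in an extension $\Delta$ of $\Gamma$ form the module $\pi_2(|\Delta|,x_j)$. Hence the pair realizing a matrix $M$ is presented by the type $C_M$ of Section 3.4.

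Suppose that an element of the kernel of $\Phi$ is represented by matrices $M_j$, one for each component. Then $\sum_j[C_{M_j}]=0$. Fix $j$ and put $G=\pi_1K_j$.

The groupoid interpretation induces a left exact functor from $L\mathbf C$ to spaces, which sends $X$ to $BG$. By Proposition 4.1, it follows that $\Gamma_0\simeq\mathrm{Map}(K,BG)$. Choose a point $\gamma$ that induces an isomorphism on $\pi_1K_j$ and is constant on the other components.

For $k\ne j$, the matrix $\gamma M_k$ has integer entries, so its class in $\mathrm{Wh}(G)$ is zero. Applying $\tau_\gamma$ and Lemma 3.3 gives $[M_j]=0$. Thus $\Phi$ is injective. ∎

For a closed type $A$, let $K_A$ be a finite complex that it canonically presents, as in Lemma 4.2(c).

**Theorem 4.4.** A map $f:A\to B$ of closed types is derivable if and only if $|f|:K_B\to K_A$ is a simple homotopy equivalence.

*Proof.* Either condition implies that $f$ is an equivalence, so assume that it is one. Let $Y$ be the mapping cylinder of a cellular representative of $|f|$. Then $Y$ collapses to $K_A$, and $|f|$ is simple exactly when $(Y,K_B)$ vanishes in $\mathrm{Wh}(K_B)$ [Coh].

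Let $P$ present $(Y,K_B)$ over the context $b:B$. Attaching the cells of $K_B$ first shows that $\Sigma_BP$ presents $Y$. By Lemma 4.2(a), the inclusion $K_A\subset Y$ corresponds to a derivable map $\Sigma_BP\to A$. Its composite with $f$ is homotopic to the projection $\Sigma_BP\to B$.

So $f$ is derivable exactly when this projection is. The fibre of the projection is derivably equivalent to $P$, by (A) and Lemma 2.1(a)–(c). By Lemma 2.1(d), the condition is therefore $P\approx1$. By Theorem 4.3, this is the vanishing of $(Y,K_B)$. ∎

**Corollary 4.5.** Closed types $A$ and $B$ satisfy $A\approx B$ if and only if $K_A\times Q$ and $K_B\times Q$ are homeomorphic, where $Q$ is the Hilbert cube.

*Proof.* By the theorems of West and Chapman [Cha], finite complexes are simple homotopy equivalent exactly when their products with $Q$ are homeomorphic. Every map $K_B\to K_A$ is represented by a term, so Theorem 4.4 applies. ∎

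For example, the lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but not simple homotopy equivalent. They give two closed types that are provably equivalent, although no equivalence between them is derivable.

In the other direction, the Whitehead groups of free groups and of free abelian groups vanish. So if the components of $|\Gamma.B|$ have such fundamental groups, then every equivalence into $B$ is derivable from the elementary laws.

## 5. Additional Topics

### 5.1. The role of infinity

Theorem 2.3 says that countable products annihilate the groups computed in Theorem 4.3, which are quotients of $K_1$. There is a parallel one degree lower. Shulman [Shu] uses natural numbers and function extensionality to split quasi-idempotents. For finite spaces, the obstruction to splitting coherent idempotents is Wall's invariant in $\widetilde K_0$.

### 5.2. The remaining case

Our results leave open the theory with dependent products but without natural numbers. Law (H) cannot be stated there, and the model of Section 3 does not interpret dependent products. We do not know whether equivalence in that theory has a finite basis of unconditional identities.
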